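\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\ot}{\otimes}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Brs}{\mathrm{Br}^{\mathrm{s}}}
\newcommand{\Pic}{\underline{\mathrm{Pic}}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Triv}{\mathrm{Triv}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Sym}{\mathrm{Sym}}

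\begin{document}

\title[Splitting of Azumaya Monoids]{Goldman Elements, Splitting of Azumaya Monoids and the Brauer Group of a Symmetric Tensor Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every $\Q$-linear symmetric monoidal abelian category with exact filtered colimits, an Azumaya monoid becomes a matrix monoid over a faithfully flat commutative monoid, up to an odd Clifford factor. The only obstruction is a sign, which is read off from the Miyashita invariant of the flip of $A\ot A$. We then show that over a symmetric tensor category of any characteristic, every gerbe comes from an Azumaya monoid, whether or not its class is torsion. Together these results give a cohomological description of the Brauer group of every symmetric tensor category in characteristic zero. No fibre functor and no bound on growth is assumed. For Frobenius exact categories in characteristic $p$, the same description holds up to a group killed by $4(p-1)$. Applications are given to interpolation categories and to cotriangular Hopf algebras.
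\end{abstract}

\maketitle
\begin{small}\tableofcontents\end{small}

\section*{Introduction}

\subsection{Motivation and overview}
Two theorems govern Azumaya algebras over a commutative ring. The first says that they are the twisted forms of matrix algebras \cite{Gr,KO}, so that the Brauer group embeds in $H^2(\mathbb{G}_m)$. The second, due to Gabber, says that the image is the torsion subgroup \cite{dJ}. For superalgebras the first theorem fails: Wall \cite{Wa} found a class which survives every extension of the base field, that of the Clifford algebra on one odd generator.

Pareigis defined Azumaya monoids and the Brauer group in any symmetric monoidal category \cite{Pa4}; see also \cite{Vi}. Ardizzoni and El Kaoutit \cite{AE} carried the Miyashita action over to this setting, and used it to describe the automorphisms of certain Azumaya monoids by invertible subobjects. The theory of twisted forms is part of their motivation, but it is not extended there. Our aim is to supply both of the theorems above in a categorical setting.

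The descriptions known to us depend on a concrete model of the category. Carnovale \cite{Ca} computed the Brauer groups of finite-dimensional triangular Hopf algebras over algebraically closed fields of characteristic zero. Davydov and Nikshych \cite{DN} studied the Picard groups of symmetric fusion categories. Both works rest on a description by finite groups or supergroups. Over rings and connective ring spectra, local triviality theorems are due to To\"en, Antieau and Gepner \cite{AG} and Stefanich \cite{St}, and they work \'etale locally on the spectrum of the base. Azumaya algebras of Clifford and Weyl type in symmetric tensor categories were recently studied by Etingof \cite{Et}.

In general there is neither a supergroup nor a spectrum to work with. Deligne's categories $\mathrm{Rep}(GL_t)$, for instance, grow too fast to have a fibre functor \cite{De02,De07}. Even the finiteness of the list of local Brauer classes has then to be proved.

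\subsection{Description of the main results}
In Section \ref{sec:sign} we apply the Miyashita construction to the flip of $A\ot A$. This attaches to each Azumaya monoid $A$ an invertible object $J_A$. The symmetry of $J_A\ot J_A$ is a scalar $\sgn(A)$ of square one.

In Section \ref{sec:split} we construct a commutative monoid over which $A$ splits, and decide when it is faithfully flat. Theorem \ref{thm:A} states that, in a $\Q$-linear category, \emph{$A$ is locally a matrix monoid if and only if $\sgn(A)=1$}. When $\sgn(A)=-1$, it is locally Morita equivalent to a Clifford monoid on one odd generator. Thus Wall's class is the only local phenomenon in characteristic zero. The category need not be rigid, nor generated by dualizable objects.

In Section \ref{sec:gerbes} we embed the group $\Brs(\M)$ of locally trivial classes in the group $H^1(\M,\Pic)$ of gerbes, which plays the role of $H^2(\mathbb{G}_m)$. Theorem \ref{thm:B} states that \emph{this embedding is an isomorphism for every symmetric tensor category $\C$}, over any field. In characteristic zero we obtain, in Theorem \ref{thm:C}, the exact sequence
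\[
0\longrightarrow H^1(\C,\Pic)\longrightarrow \Br(\C)\xrightarrow{\ \sgn\ }\{\pm1\},
\]
together with the image of $\sgn$.

Section \ref{sec:p} deals with characteristic $p$. Theorem \ref{thm:D} states that, for a Frobenius exact category of any growth, \emph{the quotient of $\Br(\C)$ by $H^1(\C,\Pic)$ is killed by $4(p-1)$}. Example \ref{ex:ver4} shows that Theorem \ref{thm:A} is false in characteristic two. Applications are given in Section \ref{sec:appl}.

Several ideas are borrowed. Goldman elements, and the representations of symmetric groups which they define, are classical \cite{KO,Sa}. For $A=\End(X)$, our splitting monoid is the degree zero part of the algebra used by Deligne to split a unit off $X$ \cite[Lemme 2.8]{De02}, and our use of Young diagrams follows that paper. The first step in the proof of Theorem \ref{thm:B} adapts the usual finiteness lemma for comodules. Section \ref{sec:p} relies on the Frobenius functors of \cite{Co,CEO1}, and Lemma \ref{lem:iterate} is a twisted form of \cite[Lemma 5.1]{CEO1}.

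Two questions are not settled here. We do not determine the quotient $\Br(\C)/\Brs(\C)$ in positive characteristic. Nor do we determine the image of $\Brs(\M)$ in $H^1(\M,\Pic)$ when the unit is not simple. In particular, Gabber's theorem for arbitrary Hopf algebroids remains outside our results.

\subsection{Basic notions, notations and general assumptions}
\emph{Throughout, $(\M,\ot,\I,\tau)$ is a cocomplete symmetric monoidal abelian category with exact filtered colimits, whose tensor product preserves colimits in each variable.} We write $\Z(X)=\mathrm{Hom}(\I,X)$. If $R$ is a commutative monoid, then the category ${}_R\M$ of $R$-modules satisfies the same assumptions, and we put $X_R=X\ot R$.

An object $X$ is \emph{flat} if $X\ot-$ is exact, and \emph{faithful} if $X\ot M=0$ implies $M=0$. Dualizable objects are flat, and so are their filtered colimits. A \emph{progenerator} is a faithful dualizable object $P$, and $\End(P)=P\ot P^\vee$ is its \emph{matrix monoid}. A \emph{cover} is a flat and faithful commutative monoid. A cover in ${}_R\M$ of a cover $R$ is again a cover.

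A monoid $A$ is \emph{Azumaya} if $A\ot-$ is an equivalence from $\M$ to the category of $A$-bimodules. By Lemma \ref{lem:morita}, this means that $A$ is a progenerator and $A\ot A^o\to\End(A)$ is invertible. We do not require separability, so the Azumaya monoids of \cite{AE} are included. The property is stable under tensor products and under $A\mapsto A_R$.

The \emph{Brauer group} $\Br(\M)$ consists of the Azumaya monoids modulo the matrix monoids. By the same lemma, the class of $A$ is trivial exactly when $A$ is a matrix monoid. We say that $R$ \emph{splits} $A$ if $A_R$ is a matrix monoid in ${}_R\M$. The classes split by some cover form a subgroup $\Brs(\M)$.

A \emph{symmetric tensor category} over a field $k$ is an essentially small, $k$-linear, abelian, rigid symmetric monoidal category $\C$ with $\Z(\I)=k$, whose objects have finite length. Our notions are applied to it through $\M=\Ind\,\C$. There, the dualizable objects are those of $\C$, every object is flat, and every non-zero object is faithful \cite{De90,De02}. The covers are therefore the non-zero commutative monoids.

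We write identities between morphisms with variables. Each variable occurs once on each side, and variables are reordered by means of $\tau$. Elements of $\Z(X)$ may be moved and repeated freely.

\section{The Miyashita invariant of the flip and Goldman elements}\label{sec:sign}

In this section we define the sign of an Azumaya monoid. We also collect the identities which hold once the flip has become inner.

\subsection{The sign of an Azumaya monoid}
Let $B$ be an Azumaya monoid and $N$ a $B$-bimodule. Write $N^B$ for the image of $N$ under the inverse of $B\ot-$. It has a morphism to $N$ which is universal among the morphisms $y:Y\to N$ satisfying $by=yb$. Moreover,
\begin{equation}\label{eq:recog}
\text{such a morphism $y$ identifies $Y$ with $N^B$ if and only if $B\ot Y\to N$ is invertible.}
\end{equation}
In particular $B^B=\I$.

Let $\theta$ be an automorphism of $B$, and let $B_\theta$ be $B$ with its right action twisted by $\theta$. Put $J_\theta=(B_\theta)^B$. This object is universal for the identity $bx=x\theta(b)$, and it is the internal version of the object ${}_1J_\theta$ of \cite{AE}.

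Suppose that $\theta^2=\mathrm{Id}$. Then the product $J_\theta\ot J_\theta\to B$ takes central values, so it defines a morphism $q:J_\theta\ot J_\theta\to\I$. The morphism $B\ot q$ is the composite of the isomorphisms $B\ot J_\theta\ot J_\theta\to B\ot J_\theta\to B$. Hence $q$ is invertible.

For an invertible object $L$ we have $\tau_{L,L}=s(L)\,\mathrm{Id}$ with $s(L)\in\Z(\I)$. Here $s(L)^2=1$ and $s(L\ot L')=s(L)s(L')$.

\begin{definition}
For an Azumaya monoid $A$, we denote by $(J_A,q_A)$ the pair obtained from $B=A\ot A$ and $\theta=\tau_{A,A}$. The \emph{sign} of $A$ is $\sgn(A)=s(J_A)$.
\end{definition}

\begin{proposition}\label{prop:sign}
There are isomorphisms $J_{A\ot A'}\cong J_A\ot J_{A'}$, $J_{A_R}\cong (J_A)_R$ and $J_{\End(P)}\cong\I$. Consequently $\sgn$ is a homomorphism from $\Br(\M)$ to the units of $\Z(\I)$, and it is trivial on $\Brs(\M)$.
\end{proposition}
\begin{proof}
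The three isomorphisms follow from \eqref{eq:recog}. For the last one, note that the flip of $\End(P)\ot\End(P)=\End(P\ot P)$ is conjugation by the invertible element $\tau_{P,P}$.

If a cover $R$ splits $A$, then $\sgn(A)$ maps to $1$ in $\Z(R)$. The unit $\I\to R$ is a monomorphism, since it has a retraction after tensoring with $R$. Thus $\sgn(A)=1$.
\end{proof}

\begin{lemma}\label{lem:cliff}
Let $q:J\ot J\to\I$ be an isomorphism. Then $q$ makes $C(J)=\I\oplus J$ a monoid.
\begin{enumerate}[(i)]
\item If $s(J)=1$, then $R=C(J)$ is a cover, and $(J_R,q_R)$ is isomorphic to $R$ with its multiplication.
\item If $s(J)=-1$ and $\M$ is $\Q$-linear, then $C(J)$ is Azumaya of sign $-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A cyclic permutation acts on $J^{\ot3}$ by $s(J)^2=1$. Naturality of $\tau$ then gives $q\ot J=J\ot q$, which is associativity.

(i). The monoid $R$ is commutative and dualizable, and it has $\I$ as a direct summand. The multiplication $J\ot R\to R$ is the required isomorphism.

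(ii). The pair $(J,q)$ defines a $\Q$-linear symmetric monoidal functor from finite-dimensional super vector spaces over $\Q$ to $\M$, sending the odd line to $J$. It sends the Azumaya superalgebra $\Q[x]/(x^2-1)$, with $x$ odd, to $C(J)$. Since $C(J)$ has $\I$ as a summand, it is faithful, and hence Azumaya.

For this superalgebra, the flip invariant is spanned by the odd invertible element $w=x\ot1-1\ot x$. Indeed, $(x\ot1)w=-w(1\ot x)$ and $(1\ot x)w=-w(x\ot1)$. By \eqref{eq:recog} we get $J_{C(J)}\cong J$.
\end{proof}

\subsection{Goldman elements}
A \emph{Goldman element} of an Azumaya monoid $A$ is an element $g\in\Z(A\ot A)$ such that
\[
g^2=1,\qquad g\,(a\ot b)=(b\ot a)\,g .
\]
It is the same thing as an isomorphism from $\I$, with its multiplication, to $(J_A,q_A)$. If $g$ is a Goldman element, so is $-g$. Goldman elements of $A$ and $A'$ give one of $A\ot A'$, by tensor product.

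We write $g=g'\ot g''$. The defining identity gives
\begin{equation}\label{eq:move}
g'a\ot g''=g'\ot ag'',\qquad ag'\ot g''=g'\ot g''a .
\end{equation}
Applied to $g$ itself, it gives $\tau(g)=g$.

\begin{lemma}\label{lem:gold}
Let $g$ be a Goldman element of $A$.
\begin{enumerate}[(i)]
\item There is a morphism $t:A\to\I$ with $g'ag''=t(a)1$. It satisfies
\[
t(ab)=t(ba),\qquad g'\,t(g''a)=a=t(g'a)\,g''.
\]
\item There are group homomorphisms $\rho$ from $\Sy_n$ to the units of $\Z(A^{\ot n})$ which send $(i\ j)$ to the element $g$ placed in positions $i,j$. They satisfy $\rho(\sigma)\,x=\sigma(x)\,\rho(\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). By the second identity in \eqref{eq:move}, $g'ag''$ is central. This defines $t$, as $A^A=\I$. The first identity gives $g'abg''=g'bag''$. With two copies $g_1,g_2$ of $g$ we then have
\[
g_1'\,t(g_1''a)=g_1'\,t(ag_1'')=g_1'g_2'\,a\,g_1''g_2''=a,
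\]
because $g^2=1$. The remaining formula follows from $\tau(g)=g$.

(ii). Write $g_{ij}$ for the element $g$ in positions $i,j$. Conjugation by $g_{ij}$ is the permutation $(i\ j)$ of the factors. Hence $g_{12}g_{23}g_{12}=g_{13}=g_{23}g_{12}g_{23}$. The other Coxeter relations are clear.
\end{proof}

The next lemma produces an idempotent of rank one from a multiplicative linear form.

\begin{lemma}\label{lem:rankone}
Suppose that $\lambda:A\to\I$ satisfies $\lambda(1)=1$ and $\lambda(a)\lambda(b)=\lambda(g'a)\lambda(g''b)$. Then $A$ is a matrix monoid.
\end{lemma}
\begin{proof}
Put $e=g'\lambda(g'')\in\Z(A)$. By Lemma \ref{lem:gold}(i), $t(ea)=\lambda(a)$, and in particular $t(e)=1$. Using \eqref{eq:move} we obtain
\[
t(eaeb)=\lambda(aeb)=\lambda(ag'b)\lambda(g'')=\lambda(g'b)\lambda(g''a)=\lambda(a)\lambda(b)=t\big(\lambda(a)eb\big).
\]
Since $x=g't(xg'')$, it follows that $eae=\lambda(a)e=t(ea)e$. Taking $a=1$ gives $e^2=e$.

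Let $P=Ae$ and $P'=eA$, which are direct summands of $A$. For $x$ in $P$ and $y$ in $P'$ we have $yx=t(yx)e$. Define
\[
\mathrm{ev}(y\ot x)=t(yx),\qquad \mathrm{coev}=g'e\ot eg''.
\]
The triangle identities are $g'e\,t(g''x)=x$ and $t(yg')\,eg''=y$, and they hold by Lemma \ref{lem:gold}(i). So $P'$ is a dual of $P$.

The morphism $\mu:P\ot P'\to A$, $x\ot y\mapsto xy$, is multiplicative. We claim that $\nu(a)=ag'e\ot eg''$ is its inverse. Indeed,
\[
\mu\nu(a)=a\,t(e)=a,\qquad \nu\mu(x\ot y)=x\,t(yg')\ot eg''=x\ot y .
\]
Thus $A\cong\End(P)$, and $P$ is faithful because $A$ is.
\end{proof}

\section{The splitting of Azumaya monoids}\label{sec:split}

We now construct the universal commutative monoid over which a form $\lambda$ as in Lemma \ref{lem:rankone} exists. The construction works in any characteristic. The issue is whether it gives a cover.

\subsection{The splitting monoid: Definition}
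Let $g$ be a Goldman element of $A$. Let $S^n$ be the largest quotient of $A^{\ot n}$ on which left and right multiplication by the elements $\rho(\sigma)$, $\sigma\in\Sy_n$, act trivially. Thus $S^0=\I$ and $S^1=A$.

Concatenation of tensors makes $S=\bigoplus_nS^n$ a graded monoid. It is commutative, since $\sigma(x)=\rho(\sigma)x\rho(\sigma)^{-1}$ and $x$ have the same image in $S^n$. Let $\delta\in\Z(S^1)$ be the unit of $A$, and set
\[
R(A,g)=S/(\delta-1)S=\varinjlim\big(S^0\xrightarrow{\ \delta\ }S^1\xrightarrow{\ \delta\ }S^2\longrightarrow\cdots\big).
\]
The unit of $R(A,g)$ is the colimit of the morphisms $\delta^n:\I\to S^n$, and $\delta^n$ is the image of the unit of $A^{\ot n}$.

\begin{proposition}\label{prop:splits}
The commutative monoid $R=R(A,g)$ splits $A$.
\end{proposition}
\begin{proof}
Let $\lambda:A_R\to R$ be the $R$-linear extension of $A=S^1\to R$. Then $\lambda(1)=1$. The tensors $a\ot b$ and $g(a\ot b)$ have the same image in $S^2$, so $\lambda(a)\lambda(b)=\lambda(g'a)\lambda(g''b)$. Now apply Lemma \ref{lem:rankone} in ${}_R\M$.
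\end{proof}

\subsection{The case when $\M$ is $\Q$-linear}
The monoid $R(A,g)$ may be zero, as it is for $A=\I$ and $g=-1$. The two signs of $g$ cannot fail together.

\begin{proposition}\label{prop:cover}
If $\M$ is $\Q$-linear, then $R(A,g)\times R(A,-g)$ is a cover.
\end{proposition}
\begin{proof}
Write $R^{\pm}=R(A,\pm g)$, and extend $\rho$ linearly to $\Q\Sy_n$. Let $p_n^+$ and $p_n^-$ be the images under $\rho$ of the symmetrizing and antisymmetrizing idempotents. The representation attached to $-g$ is $\rho$ twisted by the sign character. Therefore the term $S^n$ for $\pm g$ is the direct summand $p_n^\pm A^{\ot n}p_n^\pm$ of $A^{\ot n}$, and $\delta^n$ corresponds to $p^\pm_n$. So $R^\pm$ is a filtered colimit of dualizable objects, and it is flat.

To prove faithfulness, we show that $M\to M\ot(R^+\times R^-)$ is a monomorphism for every $M$. Let $K_n^\pm$ be the kernel of
\[
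M\ot p_n^\pm:\ M\longrightarrow M\ot A^{\ot n}.
\]
Filtered colimits are exact, so the kernel of $M\to M\ot R^\pm$ is the increasing union of the $K_n^\pm$. For the same reason, it is enough to show that $K=K_n^+\cap K_n^-$ is zero for each $n\geq1$.

Since $A^{\ot n}$ is flat, we have $K\ot p_n^+=K\ot p_n^-=0$. Put $m=n^2$. The elements $z\in\Q\Sy_m$ with $K\ot\rho(z)=0$ form a two-sided ideal. This ideal contains the symmetrizer and the antisymmetrizer of $\Sy_n\subset\Sy_m$.

Every Young diagram with $m$ boxes has a row or a column of length at least $n$. By the branching rule, every simple $\Q\Sy_m$-module therefore contains the trivial or the sign representation of $\Sy_n$. So the ideal annihilates no simple module, and it is the whole semisimple ring $\Q\Sy_m$. Hence $K\ot1:K\to K\ot A^{\ot m}$ is zero. This forces $K\ot A^{\ot m}=0$, and so $K=0$.
\end{proof}

Our first main result follows.

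\begin{theorem}\label{thm:A}
Assume that $\M$ is $\Q$-linear, and let $A$ be an Azumaya monoid in $\M$.
\begin{enumerate}[(i)]
\item $A$ is split by a cover if and only if $\sgn(A)=1$.
\item If $\sgn(A)=-1$, then $A\ot C(J_A)$ is split by a cover.
\end{enumerate}
In general, the idempotent $(1-\sgn(A))/2$ decomposes $\M$ as a product of two categories, in which (i) and (ii) apply respectively.
\end{theorem}
\begin{proof}
(i). Necessity is part of Proposition \ref{prop:sign}. Suppose that $\sgn(A)=1$. By Lemma \ref{lem:cliff}(i), $R_0=C(J_A)$ is a cover and $A_{R_0}$ has a Goldman element $g$. Apply Propositions \ref{prop:splits} and \ref{prop:cover} in ${}_{R_0}\M$. They show that $R(A_{R_0},g)\times R(A_{R_0},-g)$ is a cover of $R_0$ which splits $A$.

(ii). By Lemma \ref{lem:cliff}(ii) and Proposition \ref{prop:sign}, the monoid $A\ot C(J_A)$ is Azumaya of sign $1$. So (i) applies to it. The last assertion is clear.
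\end{proof}

\section{Gerbes and the Brauer group}\label{sec:gerbes}

In this section we describe $\Brs(\M)$ by descent data. There is no restriction on the characteristic until Theorem \ref{thm:C}.

\subsection{The gerbe of a split Azumaya monoid}
Let $R$ be a cover and put $R^{(n)}=R^{\ot n}$. Subscripts denote extension of scalars along the corresponding factors, and tensor products of modules are taken over their common base.

A \emph{gerbe} on $R$ is an invertible $R^{(2)}$-module $L$ with an isomorphism $\varphi:L_{12}\ot L_{23}\to L_{13}$ over $R^{(3)}$, which is associative over $R^{(4)}$. We allow $s(L)\neq1$. A \emph{twisted module} for this gerbe is an $R$-module $N$ with an isomorphism $\psi:L\ot N_2\to N_1$ such that
\begin{equation}\label{eq:cocycle}
\psi_{12}\circ(L_{12}\ot\psi_{23})=\psi_{13}\circ(\varphi\ot N_3).
\end{equation}
For the unit gerbe $L=R^{(2)}$, twisted modules are descent data. The maps $R\to R^{(n)}$ are flat, so twisted modules form an abelian category whose kernels and cokernels are those of $R$-modules.

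The isomorphism classes of gerbes on $R$ form an abelian group under tensor product. A gerbe is \emph{trivial} if it has an invertible twisted module. The trivial gerbes form a subgroup, and we write $H^1(R,\Pic)$ for the quotient.

Two morphisms of covers $f,f':R\to R'$ induce the same map on these groups. Indeed, $\varphi$ makes the extension of $L$ along $(f,f'):R^{(2)}\to R'$ an invertible twisted module for the quotient of the two induced gerbes. We can therefore form the directed colimit
\[
H^1(\M,\Pic)=\varinjlim_R H^1(R,\Pic).
\]
For modules over a commutative ring, this is the description of the second flat cohomology group of $\mathbb{G}_m$ used in \cite{CF}.

\begin{proposition}\label{prop:embed}
There is an injective homomorphism $\Brs(\M)\to H^1(\M,\Pic)$. Its image consists of the classes of those gerbes which have a twisted module that is a progenerator over the cover.
\end{proposition}
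\begin{proof}
Suppose that $A_R\cong\End(P)$. By Lemma \ref{lem:morita}, both $-\ot P_1$ and $-\ot P_2$ are equivalences from $R^{(2)}$-modules to $A_{R^{(2)}}$-modules. So there are an invertible module $L$ and an $A$-linear isomorphism $\psi:L\ot P_2\to P_1$, and this pair is unique up to a unique isomorphism. By full faithfulness, \eqref{eq:cocycle} determines a unique $\varphi$, and $\varphi$ is associative. We attach the class of $(L,\varphi)$ to $A$.

Another splitting over $R$ has the form $K\ot P$ with $K$ invertible, and it changes the gerbe by a trivial one. Splittings over different covers are compared over their tensor product. The construction is multiplicative, and it sends matrix monoids to the trivial class. Thus it defines a homomorphism.

Suppose that the class is trivial. After enlarging $R$, the gerbe has an invertible twisted module $K$. Then $K^{-1}\ot P$ carries an $A$-linear descent datum. By Lemma \ref{lem:descent}, it descends to a progenerator $P_0$ with $A\cong\End(P_0)$. This proves injectivity.

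Finally, let $P$ be a twisted progenerator for some gerbe. Then $\psi$ induces a descent datum $\End(P_2)\cong\End(L\ot P_2)\cong\End(P_1)$ on the monoid $\End(P)$. By Lemma \ref{lem:descent}, this monoid descends to an Azumaya monoid $A$. As $\psi$ is $A$-linear, the gerbe of $A$ is the given one.
\end{proof}

\subsection{The case of a symmetric tensor category}
Let $\C$ be a symmetric tensor category, and fix a gerbe $(L,\varphi)$ on a cover $R$ in $\Ind\,\C$. No noetherian property of $R$ will be used.

The category of $R$-modules is locally finitely presented, with the finitely presented generators $X_R$ for $X\in\C$. So a module is finitely generated if and only if it is a quotient of some $X_R$. Tensor products of finitely generated modules are finitely generated.

\begin{lemma}\label{lem:ff}
Every non-zero twisted module $N$ is flat and faithful over $R$.
\end{lemma}
\begin{proof}
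For an $R$-module $M$, the isomorphism $\psi$ gives
\[
(N\ot_RM)\ot R\;\cong\; N_1\ot_{R^{(2)}}M_1\;\cong\;L\ot_{R^{(2)}}(M\ot N),
\]
naturally in $M$. The last product $M\ot N$ is taken in $\Ind\,\C$, where $N$ is flat and faithful. Hence the right-hand side is an exact functor of $M$ which kills no non-zero module. Since $R$ is a cover, the same is true of $N\ot_RM$.
\end{proof}

\begin{lemma}\label{lem:small}
There are a twisted module $\widetilde N$, a finitely generated $R$-submodule $V\subset\widetilde N$, and a non-zero twisted submodule $N\subset\widetilde N$ which is contained in $V$.
\end{lemma}
\begin{proof}
For an $R$-module $U$, regard $G(U)=L\ot_{R^{(2)}}U_2$ as an $R$-module through the first factor. The isomorphism $\varphi$ makes it a twisted module. The functor $G$ is exact and preserves colimits. Put $\widetilde N=G(R)=L$, which is not zero.

Consider the morphism
\[
d:\ \widetilde N\longrightarrow\widetilde N_1\xrightarrow{\ \psi^{-1}\ }G(\widetilde N).
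\]
By \eqref{eq:cocycle}, it is a morphism of twisted modules. For each finitely generated submodule $U\subset\widetilde N$, the preimage $U^\circ=d^{-1}(G(U))$ is therefore a twisted submodule. The directed union of the $U^\circ$ is $\widetilde N$. So we can choose $U$ with $N=U^\circ\neq0$.

Let $D$ be the invertible $R$-module obtained from $L$ through the multiplication $R^{(2)}\to R$. Reduction along this map gives a morphism $G(W)\to D\ot_RW$, natural in $W$. For $W=\widetilde N$, its composite $w$ with $d$ is the reduction of $\psi^{-1}$, so $w$ is an isomorphism. By naturality, $N$ is contained in $V=w^{-1}(D\ot_RU)$. This module is finitely generated, because $D\ot_R-$ is an equivalence.
\end{proof}

\begin{theorem}\label{thm:B}
For every symmetric tensor category $\C$, over any field, the map $\Brs(\C)\to H^1(\C,\Pic)$ is an isomorphism.
\end{theorem}
\begin{proof}
Take $N\subset V\subset\widetilde N$ as in Lemma \ref{lem:small}. Take also $N'\subset V'\subset\widetilde N'$ for the inverse gerbe. By Proposition \ref{prop:embed} and Lemma \ref{lem:ff}, it is enough to show that $N$ is dualizable over $R$. We do this in three steps.

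1) \emph{$N\ot_RN'\cong Z_R$ for some $Z\in\C$.} By Lemma \ref{lem:ff}, the morphism $N\ot_RN'\to\widetilde N\ot_R\widetilde N'$ is a monomorphism. It is compatible with the descent data on both sides. So it has the form $Z_R\subset W_R$ with $Z\subset W$ in $\Ind\,\C$.

This morphism factors through the finitely generated module $V\ot_RV'$. Hence $Z_R\subset(W_0)_R$ for some subobject $W_0\subset W$ of finite length. As $R$ is a cover, $Z\subset W_0$, and so $Z\in\C$.

2) \emph{$N$ is finitely presented.} First observe that an $R$-module $K$ is finitely generated whenever $K\ot_RN'$ is. Indeed, $K\ot_RN'$ is the directed union of the submodules $K_0\ot_RN'$, with $K_0\subset K$ finitely generated. One of these is the whole module, and then $K/K_0=0$ since $N'$ is faithful.

By step 1), it follows that $N$ is finitely generated. By symmetry, so is $N'$. Choose an epimorphism $X_R\to N$ with $X\in\C$, and let $K$ be its kernel. We get an exact sequence
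\[
0\longrightarrow K\ot_RN'\longrightarrow X_R\ot_RN'\longrightarrow Z_R\longrightarrow0 .
\]
Its middle term is finitely generated and its last term is finitely presented. So $K\ot_RN'$ is finitely generated \cite[V.3]{Ste}, and hence $K$ is finitely generated.

3) \emph{$N$ is dualizable.} Choose a presentation $Y_R\to X_R\to N\to0$ with $X,Y\in\C$. The internal hom of $R$-modules is given by
\[
[N,M]=\ker\big(X^\vee\ot M\to Y^\vee\ot M\big).
\]
For flat $M$, the canonical map $[N,R]\ot_RM\to[N,M]$ is therefore invertible. By Lemma \ref{lem:ff} we may take $M=N$. This is the usual criterion for dualizability.
\end{proof}

Combining the two theorems, we reach the description of the Brauer group.

\begin{theorem}\label{thm:C}
Let $\C$ be a symmetric tensor category over a field $k$ of characteristic zero. There is an exact sequence
\[
0\longrightarrow H^1(\C,\Pic)\longrightarrow\Br(\C)\xrightarrow{\ \sgn\ }\{\pm1\}.
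\]
The last map is onto if and only if $\C$ has an object $J$ with $J\ot J\cong\I$ and $s(J)=-1$. If this holds and $-1$ is a square in $k$, then $\Br(\C)\cong H^1(\C,\Pic)\times\mathbb{Z}/2$.
\end{theorem}
\begin{proof}
Exactness follows from Theorems \ref{thm:A} and \ref{thm:B}. If $\sgn(A)=-1$, then $J_A$ is an object as in the statement. Conversely, such an object $J$ gives the monoid $C(J)$ of sign $-1$.

The opposite of $C(J)$ is obtained by replacing $q$ with $-q$. When $-1$ is a square, the two monoids are isomorphic. So $C(J)$ has order two in $\Br(\C)$, and the sequence splits.
\end{proof}

\section{Splitting: The Frobenius exact case}\label{sec:p}

In this section $\C$ is a symmetric tensor category over an algebraically closed field $k$ of characteristic $p>0$. Proposition \ref{prop:splits} still holds, but Young diagrams no longer show that $R(A,g)\neq0$. We use Frobenius functors in their place.

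\subsection{Twisted Frobenius functors}
For an object $V$ with an action of a finite group $G$, let $\Triv_G(V)$ be the image of $V^G\to V_G$. On an object induced from $W$ along a subgroup $H$, this map is $[G:H]$ times the corresponding map for $W$. Thus
\begin{equation}\label{eq:ind}
\Triv_G(\Ind_H^GW)\cong\begin{cases}\Triv_H(W)&\text{if }p\nmid[G:H],\\ 0&\text{if }p\mid[G:H].\end{cases}
\end{equation}

Let $\mathcal V$ be the semisimplification of the category of finite-dimensional $k\Sy_p$-modules. We use the following facts from \cite[\S\S3.1--3.3]{CEO1}.
\begin{enumerate}[(F1)]
\item Semisimplification gives a $k$-linear symmetric monoidal functor $\mathsf S$ from the $\Sy_p$-objects of $\C$ to $\C\boxtimes\mathcal V$. Write $\mathsf S(V)=\bigoplus_LV_L\boxtimes L$, with $L$ running over the simple objects of $\mathcal V$. Then $V_{\I}=\Triv_{\Sy_p}(V)$.
\item If $p=2$, then $\mathcal V$ is the category of vector spaces. If $p>2$, then $\mathcal V=\Ver_p^+\boxtimes\mathrm{Rep}(\mathbb{Z}/2(p-1),z)$, and the simple objects of $\Ver_p^+$ are self-dual.
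\item The category $\C$ is \emph{Frobenius exact} if the monoidal functor $E\mapsto\mathsf S(E^{\ot p})$ is exact. This holds if and only if there is an exact faithful $k$-linear symmetric monoidal functor $F$, from $\C$ to an abelian symmetric monoidal category, which splits every short exact sequence \cite[Proposition 3.4]{CEO1}.
\end{enumerate}
Semisimple categories are Frobenius exact. \emph{Until the end of the proof of Theorem \ref{thm:D}, we assume that $\C$ is Frobenius exact.} Then $\mathsf S(E^{\ot p})\neq0$ for $E\neq0$, because $\I\subset E\ot E^\vee$.

Put $\kappa=1$ if $p=2$, and $\kappa=2(p-1)$ otherwise. By (F2), $\I$ is a direct summand of $L^{\ot\kappa}$ for every simple object $L$ of $\mathcal V$.

Let $B$ be an Azumaya monoid with a Goldman element, and let $M\in\C$ be a left $B$-module. We let $\Sy_n$ act on $M^{\ot n}$ by
\[
\sigma*m=\rho(\sigma)^{-1}\sigma(m).
\]
By Lemma \ref{lem:gold}(ii), this is an action by $B^{\ot n}$-linear maps. It is used on all tensor powers of modules below. Tensor products of monoids carry the product Goldman element, and with this convention two compatibilities hold.
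\begin{itemize}
\item The reordering $(M\ot M')^{\ot n}\cong M^{\ot n}\ot M'^{\ot n}$ is equivariant.
\item The action of $\Sy_p$ on $(M^{\ot n})^{\ot p}$ is the restriction of that of $\Sy_{np}$ to block permutations.
\end{itemize}
We define the $B^{\ot p}$-module
\[
\Phi(M)=\Triv_{\Sy_p}(M^{\ot p}).
\]
The construction can be iterated. It preserves direct sums by \eqref{eq:ind}, since the mixed terms are induced from proper Young subgroups.

\begin{lemma}\label{lem:iterate}
For $j\geq1$ we have $\Phi^j(M)\cong\Triv_{\Sy_{p^j}}(M^{\ot p^j})$.
\end{lemma}
\begin{proof}
We first show that $\Phi$ preserves epimorphisms and monomorphisms of modules, over any Azumaya monoid $D$ with a Goldman element. The internal hom $[U,U']_D=(U'\ot U^\vee)^D$ is exact in both variables. An epimorphism $U\to T$ therefore gives an epimorphism $[T,U]_D\to[T,T]_D$, which is split by $F$. Lifting the identity, we obtain an $F(D)$-linear section of $F(U)\to F(T)$. In the same way, a monomorphism acquires an $F(D)$-linear retraction. The functor $F$ commutes with $\Phi$ and is exact and faithful, so the assertion follows.

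Let $Q_1=\Sy_p$ and $Q_j=Q_{j-1}\wr\Sy_p\subset\Sy_{p^j}$. We prove by induction that $\Triv_{Q_j}(M^{\ot p^j})\cong\Phi^j(M)$ as modules. Put $V=M^{\ot p^{j-1}}$, $H=Q_{j-1}$ and $T=\Triv_H(V)$. As the tensor product is exact, $\Triv_{Q_j}(V^{\ot p})$ is the image of $\Phi(V^H)\to\Phi(V_H)$. This morphism is an epimorphism onto $\Phi(T)$ followed by a monomorphism. So its image is $\Phi(T)=\Phi^j(M)$.

The group $Q_j$ contains the normalizer of a Sylow $p$-subgroup of $G=\Sy_{p^j}$ \cite[\S1.1]{Co}. By the Green correspondence, $\Ind_{Q_j}^Gk=k\oplus U$, where $U$ is a direct summand of a sum of modules induced from subgroups of index divisible by $p$. Tensoring with $M^{\ot p^j}$ and applying \eqref{eq:ind}, we see that $\Triv_G$ and $\Triv_{Q_j}$ agree on $M^{\ot p^j}$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
If $M$ is a non-zero $B$-module, then the $B^{\ot\kappa}$-module $M^{\ot\kappa}$ satisfies $\Phi^j(M^{\ot\kappa})\neq0$ for all $j\geq0$.
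\end{lemma}
\begin{proof}
We have $M\ot M^\vee\cong B\ot E$, where $E=[M,M]_B\neq0$. On
\[
M^{\ot p}\ot(M^{\ot p})^\vee\cong B^{\ot p}\ot E^{\ot p},
\]
a permutation $\sigma$ acts by $f\mapsto\rho(\sigma)^{-1}\sigma(f)\rho(\sigma)$. This action is trivial on $B^{\ot p}$ and is the ordinary one on $E^{\ot p}$. The image of this object under $\mathsf S$ is thus $B^{\ot p}\ot\mathsf S(E^{\ot p})\neq0$. Hence $\mathsf S(M^{\ot p})\neq0$.

Choose a simple $L$ with $Y=(M^{\ot p})_L\neq0$. Then $Y$ is a $B^{\ot p}$-module. By (F1),
\[
\mathsf S\big((M^{\ot\kappa})^{\ot p}\big)\cong\mathsf S(M^{\ot p})^{\ot\kappa},
\]
and this module has $Y^{\ot\kappa}\boxtimes L^{\ot\kappa}$ as a direct summand. So $Y^{\ot\kappa}$ is a direct summand of $\Phi(M^{\ot\kappa})$, and $\Phi^{j-1}(Y^{\ot\kappa})$ is a direct summand of $\Phi^j(M^{\ot\kappa})$. The lemma follows by induction on $j$, for all pairs $(B,M)$ at once.
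\end{proof}

\subsection{The splitting theorem}

\begin{theorem}\label{thm:D}
Let $\C$ be a Frobenius exact symmetric tensor category over an algebraically closed field of characteristic $p$, and let $A$ be an Azumaya monoid in $\C$.
\begin{enumerate}[(i)]
\item Suppose that $J_A\cong\I$. If $p=2$, then $A$ is split by a cover. If $p>2$, then $A^{\ot2(p-1)}$ is split by a cover.
\item The group $\Br(\C)/H^1(\C,\Pic)$ is killed by $2$ if $p=2$, and by $4(p-1)$ if $p>2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i). Rescale an isomorphism $\I\cong J_A$ by a square root, to obtain a Goldman element of $A$. Put $B=A^{\ot\kappa}$, with the product Goldman element $g$. By Proposition \ref{prop:splits}, it is enough to prove that $R(B,g)\neq0$.

Suppose that $R(B,g)=0$. Since $\I$ has finite length, $\delta^n=0$ in $S^n$ for some $n=p^j$. This means that the unit of $D=B^{\ot n}$ factors through the subobject
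\[
\sum_\sigma(\rho(\sigma)-1)D+\sum_\sigma D(\rho(\sigma)-1).
\]
On the left module $D$, the twisted action is $\sigma*x=x\rho(\sigma)^{-1}$. Multiply the displayed subobject on the left by the invariants $D^{\Sy_n}$. The first sum is annihilated, and so
\[
D^{\Sy_n}\subset\sum_\sigma D(\rho(\sigma)-1).
\]
In other words, $\Triv_{\Sy_n}(D)=0$. By Lemma \ref{lem:iterate}, $\Phi^j(A^{\ot\kappa})=0$. This contradicts Lemma \ref{lem:nonzero}, applied to the $A$-module $A$.

(ii). For any $A$ we have $J_{A\ot A}\cong J_A\ot J_A\cong\I$. Apply (i) to $A\ot A$, and use Theorem \ref{thm:B}.
\end{proof}

Frobenius exactness cannot be dropped from part (i).

\begin{example}\label{ex:ver4}
Let $p=2$. The category $\Ver_4$ of \cite{BEO} is graded by $\mathbb{Z}/2$, with even part $\Ver_4^+$. Every odd object is a direct sum of copies of one simple object $V$, and $\Sym^3V=0$ \cite[Lemma 9.2.4]{CEO2}. The monoid $A=V\ot V^\vee$ is Azumaya in $\Ver_4^+$, with Goldman element $\tau_{V,V}$. We claim that no cover in $\Ind\,\Ver_4^+$ splits it.

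Suppose that $A_R\cong\End(P)$, with $R$ and $P$ even. By Lemma \ref{lem:morita}, $V_R\cong K\ot_RP$ for an invertible $R$-module $K$ in $\Ind\,\Ver_4$. The module $K$ is odd and finitely generated, so it is a quotient of some $(V^{\oplus r})_R$. Hence $\Sym_R^nK=0$ for $n>2r$.

On the other hand, $\Sym^n_RK=K^{\ot n}\ot_RR/(s(K)-1)$ for $n\geq2$. This is not zero, because $(s(K)-1)^2=0$ in characteristic two. We have reached a contradiction.
\end{example}

\section{Application to interpolation categories and cotriangular Hopf algebras}\label{sec:appl}

We first treat categories with no fibre functor. For $t\in\mathbb{C}\setminus\mathbb{Z}$, Deligne's category $\mathrm{Rep}(GL_t)$ is a semisimple symmetric tensor category, generated by an object $X$ of dimension $t$ \cite{De07}. It is graded by $\mathbb{Z}$, with $X$ in degree one, and its only invertible object is $\I$. Let $\mathrm{Rep}(PGL_t)$ denote its part of degree zero.

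\begin{corollary}
Let $\C$ be $\mathrm{Rep}(GL_t)$ or $\mathrm{Rep}(PGL_t)$. Every Azumaya monoid in $\C$ is split by a cover, and $\Br(\C)\cong H^1(\C,\Pic)$. For $\mathrm{Rep}(PGL_t)$, this group has an element of infinite order.
\end{corollary}
\begin{proof}
There is no invertible object of sign $-1$, so Theorem \ref{thm:C} gives the first assertion.

Let $A=X\ot X^\vee$, and suppose that $A^{\ot n}\cong\End(P)$ with $P$ of degree zero. By Lemma \ref{lem:morita}, $X^{\ot n}\cong K\ot P$ for an invertible object $K$ of $\mathrm{Rep}(GL_t)$. Since $K\cong\I$, comparing degrees gives $n=0$.
\end{proof}

So, in contrast with Gabber's theorem, the Brauer group in Theorem \ref{thm:B} need not be torsion.

Now let $(H,r)$ be a cotriangular Hopf algebra over a field $k$, of any dimension. Its finite-dimensional comodules form a symmetric tensor category $\C_H$. The Brauer group of $\C_H$ is the group $\mathrm{BC}(k,H,r)$ of \cite{CVZ}. The covers are the non-zero comodule algebras which are commutative with respect to $r$. The invertible objects correspond to the grouplike elements $\gamma$, and their signs are $r(\gamma\ot\gamma)$. Theorems \ref{thm:B} and \ref{thm:C} then take the following form.

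\begin{corollary}
The classes in $\mathrm{BC}(k,H,r)$ which are split by a non-zero $r$-commutative comodule algebra form a subgroup isomorphic to $H^1(\C_H,\Pic)$. If $k$ has characteristic zero, this subgroup has index at most two. The index is two exactly when $H$ has a grouplike element $\gamma$ with $\gamma^2=1$ and $r(\gamma\ot\gamma)=-1$.
\end{corollary}

\appendix
\section{Morita theory and descent in monoidal categories}

We record the two standard facts used in the text. The first is Morita's theorem, due in this setting to Pareigis \cite{Pa3}.

\begin{lemma}\label{lem:morita}
Let $B$ be a monoid and $P$ a left $B$-module. The functor $P\ot-:\M\to{}_B\M$ is an equivalence if and only if $P$ is a progenerator and $B\to\End(P)$ is invertible.
\end{lemma}
\begin{proof}
Suppose that $B=\End(P)$ with $P$ a progenerator. Evaluation $P^\vee\ot_BP\to\I$ becomes invertible after tensoring with $P$. As $P$ is flat and faithful, it is invertible. Hence $P^\vee\ot_B-$ is an inverse of $P\ot-$.

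Conversely, let $\Psi$ be an inverse of $P\ot-$. It commutes with tensoring by objects of $\M$. Put $P'=\Psi(B)$. There are natural bijections
\[
\mathrm{Hom}(P'\ot M,N)\cong\mathrm{Hom}_B(B\ot M,P\ot N)\cong\mathrm{Hom}(M,P\ot N),
\]
compatible with such tensoring. So $P'$ is a dual of $P$, and $B\cong P\ot P'=\End(P)$. Faithfulness of $P$ is clear.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $R$ be a cover. Then $M\mapsto M_R$ is a symmetric monoidal equivalence from $\M$ to the category of $R$-modules with a descent datum. An object $M$ is a progenerator if $M_R$ is one, and a monoid $A$ is Azumaya if $A_R$ is.
\end{lemma}
\begin{proof}
The functor is exact and reflects isomorphisms, so Beck's theorem gives the equivalence. If $M_R$ is dualizable, its dual inherits a descent datum, and the evaluation and coevaluation descend. Faithfulness of $M$, and invertibility of $A\ot A^o\to\End(A)$, can be tested after tensoring with $R$.
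\end{proof}

\end{document}
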